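\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\K{\mathcal{K}}
\def\pp{\mathcal{P}}
\def\Y{\mathcal{Y}}
\def\e{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Loose cycles with exponentially many colors]{Ramsey numbers of loose cycles in $k$-uniform hypergraphs with exponentially many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is an absolute constant $c>0$ such that for $k\ge3$ and $2\le r\le\max\{2k-1,e^{ck}\}$, the $r$-color Ramsey number of the $k$-uniform loose cycle with $m$ edges is $(k-1+\frac{r-1}2+o(1))m$. This extends the two-color theorem of Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi and, in this range, improves the bounds of Dudek and Ruci\'nski for long loose paths to asymptotically sharp ones.
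\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Gerencs\'er and Gy\'arf\'as \cite{GG} says that the two-color Ramsey number of a path with $m$ edges is $\lfloor(3m+1)/2\rfloor$. With three colors it is $(2+o(1))m$ \cite{FL,GRSS}. With $r\ge4$ colors the problem is much harder; see \cite{SYXL} and \cite{KS} for the lower bound $(r-1+o(1))m$ and the upper bound $(r-\frac12+o(1))m$. We study the same question for $k$-uniform hypergraphs (\emph{$k$-graphs}). For a $k$-graph $F$, let $R(F;r)$ be the least $n$ such that every $r$-coloring of the edges of the complete $k$-graph $K_n^k$ contains a monochromatic copy of $F$. The \emph{loose cycle} $C_m^k$ has $(k-1)m$ cyclically ordered vertices and $m$ edges, each formed by $k$ consecutive vertices, with consecutive edges sharing one vertex. Deleting an edge of $C_{m+1}^k$, together with the vertices that lie in no other edge, leaves the \emph{loose path} $P_m^k$. Throughout, $o(1)$ terms in Ramsey numbers refer to $m\to\infty$ with $k$ and $r$ fixed.

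The two-color problem was solved asymptotically by Haxell, \L uczak, Peng, R\"odl, Ruci\'nski, Simonovits and Skokan \cite{HLP} for $k=3$, and by Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi \cite{GSS} for all $k$.

\begin{theorem}\cite{GSS,HLP}
For every $k\ge3$ we have $R(C_m^k;2)=(k-\frac12+o(1))m$.
\end{theorem}

Exact two-color results were later obtained by Gy\'arf\'as and Raeisi \cite{GR} and by Omidi and Shahsiah \cite{OS1,OS2}. Most work on more colors concerns very short paths and cycles, see e.g.\ \cite{GR,LPR}. For long paths, Dudek and Ruci\'nski \cite{DR} proved that $R(P_m^k;r)\le(k-1)rm$, with the improvements $(3k-4)m$ for $r=3$ and large $m$, and $krm/2$ for $r$ large in terms of $k$ and $m$. We know of no published asymptotic value with $k,r\ge3$. In this paper we find this value for a number of colors that may be exponential in the uniformity. Put
\[
N_0=k-1+\frac{r-1}2 .
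\]

\begin{theorem}[Main Result]\label{main}
There is an absolute constant $c>0$ with the following property. If $k\ge3$ and $2\le r\le\max\{2k-1,e^{ck}\}$, then both $R(C_m^k;r)$ and $R(P_m^k;r)$ are equal to $(N_0+o(1))m$.
\end{theorem}

The lower bound comes from a standard construction, which for matchings is extremal in the theorem of Alon, Frankl and Lov\'asz \cite{AFL}. Take disjoint sets $B,A_2,\dots,A_r$ with $|B|=(k-1)m-1$ and $|A_i|=\lceil m/2\rceil-1$. Give color $1$ to the edges inside $B$, and give any other edge a color $i$ such that it meets $A_i$. Color $1$ spans too few vertices. In color $i\ge2$, a loose path or cycle has at most $2|A_i|<m$ edges, since its maximum degree is at most two. For graphs this construction is beaten already when $r=4$. Some bound on $r$ is needed for every $k$, as we explain in Section~\ref{sec:end}.

Let $\Y=\Y_{k,2}$ consist of two edges with exactly two common vertices, and let $m\Y$ be the union of $m$ disjoint copies of $\Y$. The numbers $R(m\Y;2)$ and $R(m\Y;3)$ were found in \cite{GSS}. Our proof gives the asymptotic value for any number of colors.

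\begin{theorem}\label{tiling}
For all $k\ge3$ and $r\ge2$ we have $R(m\Y;r)=(2k+r-3+o(1))m$.
\end{theorem}

Here the lower bound is the construction above with $|B|=(2k-2)m-1$ and $|A_i|=m-1$.

We prove the upper bounds through a problem on weights. A \emph{measure} $x$ and a \emph{weight function} $w$ on a finite set $V$ are both maps $V\to[0,\infty)$. We write $x(S)=\sum_{v\in S}x(v)$, $|x|=x(V)$ and $\ip wx=\sum_vw(v)x(v)$. A \emph{multiset} is an integer-valued measure. If the elements of a multiset $y$ have weights $a_1\ge a_2\ge\cdots$ (padded with zeros), put
\[
f_w(y)=\tfrac12a_1+\tfrac12a_2+a_3+a_4+\cdots .
\]

\begin{definition}
An \emph{$r$-system} consists of a finite set $V$, a measure $\mu$, partitions $\pp_1,\dots,\pp_r$ of $V$ and, for each $i$ and each part $U\in\pp_i$, a weight function $\omega_U$ that vanishes outside $U$ and satisfies $\ip{\omega_U}\mu\le1$. (Parts of different partitions are regarded as distinct.) A multiset $y$ is \emph{covered} if some part $U$ contains all its elements and $f_{\omega_U}(y)>1$.
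\end{definition}

\begin{theorem}[Reduction]\label{red}
Let $k\ge3$ and $r\ge2$. If every $r$-system with $|\mu|>N_0$ has an uncovered multiset of size $k$, then $R(C_m^k;r)\le(N_0+o(1))m$. If this is assumed only for systems with $\pp_1=\dots=\pp_r=\{V\}$, then $R(m\Y;r)\le(2N_0+o(1))m$.
\end{theorem}

\begin{theorem}[Few Colors]\label{few}
Let $k\ge3$ and $2\le r\le2k-1$. Then every $r$-system with $|\mu|>N_0$ has an uncovered multiset of size $k$.
\end{theorem}

\begin{theorem}[Many Colors]\label{many}
Let $k$ be sufficiently large and $2\le r\le\exp(10^{-12}k)$. Then every $r$-system with $|\mu|>N_0$ has an uncovered multiset of size $k$.
\end{theorem}

These three theorems imply Theorem~\ref{main}: choose $c\le10^{-12}$ so small that $e^{ck}\le2k-1$ for the finitely many $k$ not covered by Theorem~\ref{many}.

We now say where the ideas come from. In their work on the codegree threshold for Hamilton $\ell$-cycles, Han and Zhao \cite{HZ} obtained long paths from a tiling of the cluster hypergraph by two edges sharing $2\ell$ vertices. Their point is that a regular $k$-tuple in which $2\ell$ classes have half the size of the others splits into a few $\ell$-paths. We use this with $\ell=1$. The same two-edge hypergraph appears in \cite{GSS,HLP}, where \L uczak's connected matching method \cite{Lu} is adapted to loose cycles. Unlike these papers, we work with fractional $\Y$-tilings, and $f_w$ is the constraint in the dual linear program. Grouping vertices by their dual weights in all colors is a device that Keevash and Michaeli \cite{KM} use for matchings. Linear programs for Ramsey problems on graph tilings appear in \cite{LTWY}, and rounding from a vertex of a polytope goes back at least to Beck and Fiala \cite{BF}.

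Two further ingredients are needed. The first is a rounding procedure that loses only $1/2$ per color, which is exactly the loss in the construction above. The second deals with the fact that a color may have many components while we can afford one linear constraint for it. We select the components by Brouwer's fixed point theorem, and use a random sample to avoid all the others.

We prove Theorem~\ref{red} in Section~2, Theorems~\ref{tiling} and \ref{few} in Section~3, and Theorem~\ref{many} in Section~4. Section~5 contains concluding remarks.

\smallskip
\textbf{Notation.} The \emph{atoms} of a measure $x$ are the elements of its support $\supp x$. An atom $v$ is \emph{large} if $x(v)\ge1/2$ and \emph{small} otherwise. Inequalities, maxima and minima of measures are taken pointwise. The \emph{level sets} of $w$ are the sets $\{w>\alpha\}$ with $\alpha\ge0$. We write $a^+=\max\{a,0\}$.

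\section{Proof of Theorem \ref{red}}

\subsection{Auxiliary lemmas}
The \emph{density} of disjoint sets $A_1,\dots,A_k$ in a $k$-graph is the number of edges with one vertex in each set, divided by $\prod|A_j|$. A tuple $(V_1,\dots,V_k)$ is \emph{$(\e,d)$-regular} if all $A_j\subseteq V_j$ with $|A_j|\ge\e|V_j|$ have density within $\e$ of $d$. Subsets containing at least an $\alpha$-fraction of each class, where $\alpha\ge\e$, then form an $(\e/\alpha,d)$-regular tuple. We use the standard $r$-color form of the Weak Regularity Lemma, see \cite{Ch}.

\begin{theorem}\label{reg}
For all $k,r,t_0$ and $\e>0$ there is $T_0$ such that for large $n$, every $r$-colored $K_n^k$ has a vertex partition $V_0,V_1,\dots,V_t$ with $t_0\le t\le T_0$, $|V_0|\le\e n$ and $|V_1|=\dots=|V_t|$, in which all but at most $\e\binom tk$ of the $k$-tuples of $V_1,\dots,V_t$ are $(\e,d)$-regular in every color, $d$ being the density of that color in the tuple.
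\end{theorem}

The next lemma is the case $\ell=1$ of \cite[Lemma 2.7]{HZ}.

\begin{lemma}\cite{HZ}\label{paths}
Let $k\ge3$, $d>2\e>0$ and $s>k^2/(\e^2(d-\e))$. If an $(\e,d)$-regular $k$-tuple has two classes of size $s$ and $k-2$ classes of size $2s$, then all but at most $2k\e s$ of its vertices can be covered by at most $2k/((d-\e)\e)$ disjoint loose paths.
\end{lemma}

\subsection{Finding the cycle}
Choose $0<\e,1/t_0\ll\eta'\ll\eta\ll1/k,1/r$. Let $m$ be large and $n=\lceil(1+10\eta)N_0m\rceil$. Apply Theorem~\ref{reg} to an $r$-coloring of $K_n^k$, and put $M=|V_1|$ and $q=(1+2\eta)m/M$. Note that $t\le2N_0q$. Let $\K$ be the $k$-graph on $[t]$ formed by the tuples that are regular in every color. Give each edge of $\K$ a color that has density at least $1/r$ in it, and let $\K_i$ be the $i$th color class. The components of $\K_i$, including isolated vertices, partition $[t]$.

Let $U$ be a component of $\K_i$. A \emph{fractional $\Y$-tiling} of $U$ assigns a number $g(e,\pi)\ge0$ to each edge $e\subseteq U$ of $\K_i$ and each pair $\pi\subset e$, so that
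\[
\frac12\sum_{(e,\pi):\,j\in\pi}g(e,\pi)+\sum_{(e,\pi):\,j\in e\setminus\pi}g(e,\pi)\le1\qquad\text{for all }j\in U.
\]
Let $\tau(U)$ be the maximum of $\sum g(e,\pi)$.

\begin{claim}\label{clm:tau}
In some color there is a component $U$ with $\tau(U)\ge q$.
\end{claim}

\begin{proof}
Suppose not. By duality, each component $U$ of $\K_i$ carries weights $\omega_i\ge0$ of total less than $q$ such that $f_{\omega_i}(e)\ge1$ for all edges $e\subseteq U$ of $\K_i$. We may assume that $\omega_i\le2$.

Start with the partition into components of $\K_i$. As long as two parts have size at most $q$, merge them and reset $\omega_i$ to $1/(k-1)$ on their union. The union has total weight at most $q$, and all its $k$-subsets have $f_{\omega_i}=1$. At the end there are at most $2N_0+1$ parts. Now raise every weight to the next strictly larger multiple of $\eta'$. Each part has total weight at most $q+\eta't\le(1+\eta)q$, and each edge $e$ of $\K_i$ lies in a part and has $f_{\omega_i}(e)>1$.

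Two elements of $[t]$ have the same \emph{type} if in every color they lie in the same part and have the same weight. The number of types is at most some $D=D(k,r,\eta')$. Let $V$ be the set of types with at least $\eta t/D$ elements, and let $\mu(v)$ be the number of elements of type $v$ divided by $(1+\eta)q$. With the inherited partitions and weights this is an $r$-system, and
\[
|\mu|\ge\frac{(1-\eta)t}{(1+\eta)q}\ge\frac{(1-\eta)(1-\e)(1+10\eta)}{(1+\eta)(1+2\eta)}N_0>N_0.
\]
Every multiset of $k$ types from $V$ is realized by at least $(\eta t/2D)^k/k!>\e\binom tk$ subsets of $[t]$, hence by an edge of $\K$. So it is covered, contrary to our assumption.
\end{proof}

Fix such a component $U$ and call its color red. For $j\in U$ choose $W_j\subset V_j$ of size $\lceil\eta'M\rceil$, and let $W=\bigcup W_j$. Form a graph $G$ by joining two vertices if they lie in at least $(\eta'M)^{k-2}/4r$ red edges whose other vertices are in $W$. Suppose that $j\ne j'$ lie in a common red edge $e\subseteq U$ of $\K$, and that $X\subseteq W_{j'}$ has size at least $\e M$. Then
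\begin{equation}\label{eq:G}
\text{all but at most $\e M$ vertices of $V_j$ have at least $|X|/4r$ neighbors in $X$.}
\end{equation}
Otherwise the exceptional vertices, the set $X$ and the sets $W_h$ with $h\in e\setminus\{j,j'\}$ would have red density at most $1/2r$, contradicting regularity. For each $j\in U$ fix $j^*\ne j$ in a common red edge with $j$. Call $v\in V_j\setminus W_j$ \emph{good} if it has at least $|W_{j^*}|/4r$ neighbors in $W_{j^*}$. By \eqref{eq:G}, each $V_j$ has at least $(1-2\eta')M$ good vertices. Put $\ell_0=T_0+4$.

\begin{claim}\label{clm:conn}
Let $\ell_0\le\ell\le2\ell_0$. Any two good vertices $u\ne u'$ are the ends of a red loose path with $\ell$ edges whose other vertices lie in $W$ and avoid any given set of size bounded independently of $m$.
\end{claim}

\begin{proof}
Let $u\in V_j$ and $u'\in V_{j'}$. The pairs covered by red edges of $\K$ form a connected graph on $U$ with a triangle at every vertex. So this graph has a walk $j_1,\dots,j_{\ell-1}$ from $j^*$ to $(j')^*$. Let $X_{\ell-1}$ be the neighborhood of $u'$ in $W_{j_{\ell-1}}$. For $h=\ell-2,\dots,1$, let $X_h$ consist of the vertices of $W_{j_h}$ with at least $|X_{h+1}|/4r$ neighbors in $X_{h+1}$. By \eqref{eq:G} and induction, $|W_{j_h}\setminus X_h|\le\e M$ for $h\le\ell-2$. In particular $u$ has at least $\e M$ neighbors in $X_1$. We can therefore choose a path of $G$ from $u$ to $u'$ through $X_1,\dots,X_{\ell-1}$ greedily, and then extend its edges one at a time to red edges with new vertices from $W$. At each step only a bounded number of vertices is forbidden.
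\end{proof}

Take an optimal fractional $\Y$-tiling $g$ of $U$ with at most $t$ nonzero values, and discard the values below $\eta'$. For each remaining $(e,\pi)$ put $s=\lfloor(1-3\eta')g(e,\pi)M/2\rfloor$. Choose $s$ good vertices in $V_j$ for $j\in\pi$, and $2s$ good vertices in $V_j$ for $j\in e\setminus\pi$. All these sets can be chosen disjoint. The resulting tuple is $(3\e/\eta',d)$-regular in red for some $d\ge1/r$, so by Lemma~\ref{paths} it contains a bounded number of disjoint red loose paths with at least $(1-\eta')2s$ edges in total. Altogether we get a bounded number of disjoint red loose paths $Q_1,Q_2,\dots$ on good vertices, whose lengths $l_1,l_2,\dots$ add up to at least $(1-5\eta')M(q-\eta't)\ge m$.

Let $p$ be minimal with $\sum_{h\le p}(l_h+\ell_0)\ge m$, and put $m'=m-\sum_{h<p}(l_h+\ell_0)$. If $m'>\ell_0$, shorten $Q_p$ to $m'-\ell_0$ edges and join $Q_1,\dots,Q_p$ cyclically by paths of length $\ell_0$ from Claim~\ref{clm:conn}. Otherwise $p\ge2$, and we join $Q_1,\dots,Q_{p-1}$ in the same way, using length $\ell_0+m'$ for one connection. Either way we obtain a red $C_m^k$. As $\eta$ is arbitrary, this proves the first statement.

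For the second statement, replace $m$ by $2m$ and treat $[t]$ as the only component of each color. The proof of Claim~\ref{clm:tau} then produces a system with trivial partitions. Choose the tuples as above, with arbitrary vertices in place of good ones. While a $(3\e/\eta')$-fraction of a tuple is unused, the unused part has positive red density. Hence some pair from the two smaller classes lies in two red edges of this part that are otherwise disjoint. We thus find $(1-\eta')s$ disjoint copies of $\Y$ in the tuple, and at least $m$ in total. \qed

\section{Proofs of Theorems \ref{tiling} and \ref{few}}

\subsection{Auxiliary lemmas and proofs of the theorems}
Let $\phi(j)=\max\{j/2,j-1\}$. Sorting the elements of $y$ by weight shows that
\begin{equation}\label{eq:level}
f_w(y)=\int_0^\infty\phi\big(y(\{w>\alpha\})\big)\,d\alpha,\qquad
\ip wx=\int_0^\infty x(\{w>\alpha\})\,d\alpha .
\end{equation}
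The following fact is immediate from \eqref{eq:level} and the definition of $f_w$.

\begin{fact}\label{fact}
Let $y,s$ be multisets, and let $a$ be the largest weight of an element of $y$.
\begin{enumerate}
\item[(i)] $f_w(y)\le f_w(y+s)\le f_w(y)+\ip ws$.
\item[(ii)] $\ip wy-a\le f_w(y)\le\ip wy-a/2$.
\item[(iii)] If $\phi(y(T))\le x(T)$ for all level sets $T$ of $w$, then $f_w(y)\le\ip wx$.
\end{enumerate}
\end{fact}

Given weight functions $w_1,\dots,w_r$, call a measure $x$ \emph{feasible} if $\ip{w_i}x\le1$ for all $i$, and define the linear functional
\[
\Psi(x)=|x|-\frac12\sum_{i=1}^r\ip{w_i}x .
\]
A multiset $s$ is \emph{completable} if some multiset $y\ge s$ of size $k$ has $f_{w_i}(y)\le1$ for all $i$. Note that a feasible $x$ with $|x|>N_0$ has $\Psi(x)>k-3/2$.

\begin{lemma}[Completion lemma]\label{comp}
If $x$ is feasible and $\Psi(x)>k-3/2$, then every multiset $s\le x$ with $|s|\le k-2$ is completable.
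\end{lemma}

We derive Lemma~\ref{comp} from the next lemma, which is used again in Section~4. Both are proved in the following subsections.

\begin{lemma}[Rounding lemma]\label{round}
Let $z$ be a measure with $n$ atoms, $b$ of them large. Let $\theta\ge0$, let $(w_i)_{i\in I}$ be a finite family of weight functions, and put
\[
\gamma_i=\frac1{10}-\frac1{20}\Big(\frac12-z(\{w_i>\theta\})\Big)^+ .
\]
Then there is a multiset $y\le\frac52z$ with
\[
|y|\ge|z|-\frac{2n}5+\frac b{20}-\sum_{i\in I}\gamma_i
\]
such that each $i\in I$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $f_{w_i}(y)\le\ip{w_i}z$;
\item[(b)] $w_i\le\theta$ on $\supp y$, and $\ip{w_i}y\le\ip{w_i}z+\max_{\supp y}w_i$.
\end{enumerate}
\end{lemma}

When $\theta=0$, (b) implies (a). The last inequality in (b) also follows from (a), by Fact~\ref{fact}(ii).

\begin{proof}[Proof of Theorem \ref{tiling}]
In a system with trivial partitions and $|\mu|>N_0$, apply Lemma~\ref{comp} to its $r$ weight functions with $x=\mu$ and $s=0$. This gives an uncovered multiset of size $k$, so Theorem~\ref{red} applies.
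\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
Scaling $\mu$ down, we may assume that $|\mu|=N=N_0+\e$ with $\e>0$ small in terms of $k$. Since $r\le2k-1$, we have $N/2\le k-1+\e/2$. Call a measure $x$ \emph{admissible} if $|x|=N$ and every part $U$ satisfies $x(U)\le N/2$ or $\ip{\omega_U}x\le1$. The admissible measures form a compact set containing $\mu$. Choose one, $x$, that maximizes $\sum_vx(v)^2$.

We claim that $x$ has $n\le r+1$ atoms. For each $i$ let $U_i\in\pp_i$ be a part of largest measure. Associate with $i$ the functional $\ip{\omega_{U_i}}\cdot$ if $x(U_i)>N/2$, and the measure of $U_i$ otherwise. If $n>r+1$, some nonzero real function $d$ on $\supp x$ has sum zero and is annihilated by these $r$ functionals. Then $x\pm\delta d$ are both admissible for small $\delta>0$, contradicting strict convexity.

\smallskip
\noindent\textbf{Case 1.} Some $u$ has $x(u)>1+\e/2$.
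\smallskip

Choose $\delta\in(\e/2,\e)$ with $x(u)-\delta\ge1$, and obtain $x'$ by lowering $x(u)$ by $\delta$. For each $i$ consider the part $U\in\pp_i$ containing $u$. If $x(U)>N/2$, put $w_i=\omega_U$. Otherwise $x'(U)<k-1$, and we let $w_i$ be $1/x'(U)$ on $U$ and zero elsewhere; then every multiset of size $k$ inside $U$ has $f_{w_i}>1$. As $x'$ is feasible and $|x'|>N_0$, Lemma~\ref{comp} completes $\{u\}$ to a multiset $y$. Only parts containing $u$ could cover $y$, and none of them does.

\smallskip
\noindent\textbf{Case 2.} All atoms have measure at most $1+\e/2$.
\smallskip

Here $n\ge k$. Let $Y$ be a set of $k$ atoms of largest measure. Then $x(Y)\ge kN/n\ge N/2$, and $x(Y)=N/2$ only if there are $2k$ atoms of equal measure. In that event at most $2r<\binom{2k}k$ choices of $Y$ lie in a part of measure at most $N/2$, and we avoid them. Thus every part $U\supseteq Y$ has $\ip{\omega_U}x\le1$. By Fact~\ref{fact}(iii), $Y$ is uncovered provided that any $j$ of its elements have total measure at least $\phi(j)$, for $1\le j\le k$.

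The $j$ smallest atoms of $Y$ are the largest ones among the $n-k+j$ smallest atoms of $x$. So their total measure is at least
\[
\frac{j\big(N-(k-j)(1+\e/2)\big)}{r+1-k+j}
=\frac{j\big(j-1+\frac{r-1}2-(k-j-2)\frac\e2\big)}{r+1-k+j}.
\]
For $j=1$ this is at least $1/2$, because $(k-3)(1-\e)\ge0$. For $j\ge2$ it is at least $j-1$ if and only if
\[
\frac{j(r-1)}2-(j-1)(r+1-k)\ge j(k-j-2)\frac\e2 .
\]
The left side is linear in $j$, positive at $j=1$, and equal to $(k/2-1)(2k-1-r)\ge0$ at $j=k$. The right side is negative at $j=k$. Hence the inequality holds for small $\e$.
\end{proof}

\subsection{Proof of Lemma \ref{comp}}
If all $w_i$ vanish at some vertex, add $k-|s|$ copies of it to $s$. Otherwise the measures $z$ for which $z+s$ is feasible form a bounded polytope containing $x-s$. Choose a vertex $z$ of this polytope that maximizes $\Psi$. Put $\beta_i=\ip{w_i}{z+s}$ and $k'=k-|s|\ge2$. The number $n$ of atoms of $z$ is at most the number of $i$ with $\beta_i=1$, and
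\begin{equation}\label{eq:z}
|z|-\frac12\sum_i\beta_i>k'-\frac32 .
\end{equation}
By Fact~\ref{fact}(i) it suffices to find a multiset $y$ with $|y|>k'-1$ and $f_{w_i}(y)\le1-\ip{w_i}s$ for all $i$. Let $b$ be the number of large atoms of $z$.

Suppose that $b\ge10$. Apply Lemma~\ref{round} with $\theta=0$ and $I=\{i:\beta_i>2/5\}$. Since $2n/5+|I|/10\le\frac12\sum\beta_i$, \eqref{eq:z} gives $|y|>k'-1$. The required bound on $f_{w_i}(y)$ follows from (a) when $i\in I$, and from $\ip{w_i}y\le\frac52\ip{w_i}z\le1-\ip{w_i}s$ when $i\notin I$.

Now suppose that $b\le9$. Let $z'$ be the restriction of $z$ to its large atoms. By \eqref{eq:z}, $|z'|>k'-3/2+b/2$, so $b\ge1$. Let $g_1\le\dots\le g_b$ be the numbers $\lfloor z(v)\rfloor+1-z(v)\in(0,1]$ for the large atoms $v$, and let $j\ge1$ be maximal with $g_1+\dots+g_j\le1$. Put $y(v)=\lfloor z(v)\rfloor+1$ for the first $j$ large atoms and $y(v)=\lfloor z'(v)\rfloor$ elsewhere. Every set $T$ has $y(T)\le z(T)+1$, and $z(T)\ge1/2$ whenever $y(T)>0$. So $f_{w_i}(y)\le\ip{w_i}z$ by Fact~\ref{fact}(iii). Moreover,
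\[
|y|=|z'|+\sum_hg_h-(b-j)>k'-1+\Big(j+\sum_hg_h-\frac{b+1}2\Big).
\]
The bracket is nonnegative if $j=b$. If $j<b$, then $\sum_hg_h>b/(j+1)$, and it remains to check that $j+b/(j+1)\ge(b+1)/2$. This holds for all $b$ if $j=1$, for $b\le9$ if $j=2$, and for $b\le10$ if $j=3$. If $j\ge4$, the left side is at least $5$. \qed

\subsection{Proof of Lemma \ref{round}}
Put $\delta_v=7/20$ for large atoms and $\delta_v=2/5$ for small atoms. Call $v$ \emph{active} if $z(v)>\delta_v$; thus $z(v)>2/5$ for every active $v$. For active $v$, let $Y(v)$ be the random rounding of $z(v)-\delta_v$ to a neighboring integer with mean $z(v)-\delta_v$, independently for different $v$. Put $Y(v)=0$ elsewhere. Then $Y\le\frac52z$ and $\mathbb E|Y|\ge|z|-2n/5+b/20$.

For each $i\in I$ we shall delete at most $\gamma_i$ elements of $Y$ in expectation, so that the result and all its submultisets satisfy (a) or (b). The pointwise minimum of these multisets is then as required for some outcome. We may assume that there is an active atom.

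Fix $w=w_i$ and list the active atoms as $v_1,\dots,v_q$ in nonincreasing order of weight. Each level set meets this list in an initial segment. The variables $\xi_j=Y(v_j)-z(v_j)$ have mean at most $-7/20$ and range in intervals of length one. Hoeffding's lemma \cite{Ho} gives $\mathbb Ee^{2.8\xi_j}\le1$. Let $S$ be the largest partial sum of $\xi_1,\xi_2,\dots$, and let $S'$ be the largest partial sum of $\xi_2,\xi_3,\dots$, including the empty sum. By the maximal inequality for nonnegative supermartingales, for $g\ge0$ we have
\begin{equation}\label{eq:walk}
\mathbb P(S>g)\le e^{-2.8g},\qquad
\mathbb E\lceil S-1-g\rceil^+=\sum_{j\ge1}\mathbb P(S>j+g)\le0.065\,e^{-2.8g},
\end{equation}
and the same bounds hold for $S'$. Note that $\gamma_i\ge0.075$.

\smallskip
\noindent\textbf{Case 1.} $v_1$ is large or $w(v_1)\le\theta$.
\smallskip

Delete the first $\lceil S-1\rceil^+$ elements of $Y$ in the order above (all of them, if there are fewer). The expected number of deletions is at most $0.065$, and the result $y$ has $y(T)\le z(T)+1$ for every level set $T$. If $v_1$ is large, every level set with $y(T)>0$ has $z(T)\ge1/2$, so (a) holds. If $w(v_1)\le\theta$, then (b) follows by integration.

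\smallskip
\noindent\textbf{Case 2.} $z(v_1)=1/2-\eta$ with $0<\eta<1/10$, and $a:=w(v_1)>\theta$.
\smallskip

Now $\gamma_i\ge1/10-\eta/20$, and $Y(v_1)\in\{0,1\}$ has mean $1/10-\eta$. Let $a'=w(v_2)$, or $a'=0$ if $q=1$. If $a'=0$, just delete $v_1$. Otherwise put $g=z(v_1)a/a'\ge2a/5a'$ and consider the following \emph{repair}: delete $v_1$ if it is present, and then delete the first $\lceil S'-1-g\rceil^+$ remaining elements. Let $y$ be the result and $T=\{w>\alpha\}$. For $a'\le\alpha<a$ we have $y(T)=0\le z(T)-z(v_1)$. For $\alpha<a'$ we have
\[
\phi(y(T))\le z(T)-z(v_1)+g,
\]
by construction if $y(T)\ge2$, and because the right side exceeds $4/5$ otherwise. Integrating gives $f_w(y)\le\ip wz-z(v_1)a+ga'=\ip wz$. By \eqref{eq:walk}, the second step of the repair deletes at most $0.065e^{-1.12a/a'}$ elements in expectation.

If $a'\le10\eta a$, we always repair. Since $e^{-1.12a/a'}\le a'/3a\le10\eta/3$, the expected number of deletions is at most $1/10-\eta+0.22\eta\le\gamma_i$.

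If $a'>10\eta a$, we repair except when $Y(v_1)=1$ and $S'\le3/10$, in which event we delete nothing. In that event $\phi(Y(T))=1/2\le z(T)+\eta$ for $a'\le\alpha<a$. For $\alpha<a'$ we have $Y(T)\le z(T)+9/10$ and $z(T)\ge4/5$, whence $\phi(Y(T))\le z(T)-1/10$. So $f_w(Y)\le\ip wz+\eta a-a'/10\le\ip wz$. As $S'$ is independent of $Y(v_1)$, the expected number of deletions is at most $0.1e^{-0.84}+0.065e^{-1.12}<0.065$. \qed

\section{The Theorem for Many Colors}

In this section we prove Theorem~\ref{many}. Fix an $r$-system with $N=|\mu|>N_0$. Asymptotic notation now refers to $k\to\infty$, uniformly in $r$ and in the system. Put $L=\lceil k^{1/20}\rceil$.

Here is the plan. A probability measure $p$ on $V$ selects in each color at most one part, namely a part of measure more than $1/2$. We then have one weight function for each color, and from these functions we build a measure on the vertices that are safe to use. At a fixed point this measure is proportional to $p$. A sample from $p$, which we call a \emph{seed}, is unlikely to lie inside any part of $p$-measure less than $2/3$, so it remains to complete the seed. Either the seed lies below a measure to which Lemma~\ref{comp} applies, or there is surplus that pays for inserting it. The surplus comes from the terms $b/20$ and $\gamma_i$ in Lemma~\ref{round}, or from colors in which the seed meets two parts.

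\subsection{Selecting the parts}
For $a<b$, let $\rho_{a,b}$ be the function that is $0$ up to $a$, is $1$ from $b$ on, and is linear in between. Given a probability measure $p$ on $V$, define
\[
w_i=\sum_{U\in\pp_i}\rho_{1/2,2/3}(p(U))\,\omega_U,\qquad W=\sum_iw_i,\qquad
\mu'=\big(1-\rho_{4,5}(W)\big)\mu .
\]
At most one term in the sum defining $w_i$ is nonzero, so $\mu$ and $\mu'$ are feasible. Also $W\le5$ on $\supp\mu'$. Put $\beta_i=\ip{w_i}{\mu'}$. Since $W\ge4$ on the support of $\mu-\mu'$, we have $|\mu-\mu'|\le\frac14\sum_i(1-\beta_i)$. Therefore
\begin{equation}\label{eq:psi}
\Psi(\mu')\ge N-\frac r2+\frac14\sum_i(1-\beta_i)>k-\frac32 .
\end{equation}

For every part $U$ fix, independently of $p$, an order of $V$ by nonincreasing $\omega_U$. If $w_i$ is a positive multiple of $\omega_U$ for the selected part $U\in\pp_i$, let $K_i\le\mu'$ be the initial portion of $\mu'$ in this order that has total measure $\beta_i/2$; its last vertex may be used partially. If $w_i=0$, let $K_i=0$. Put $\nu=\mu'-\max_iK_i$. Then $|\nu|\ge\Psi(\mu')$. If $u\in\supp\nu$, every atom of $K_i$ has weight at least $w_i(u)$, so
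\begin{equation}\label{eq:K}
\ip{w_i}\nu\le\ip{w_i}{\mu'-K_i}\le1-\frac{w_i(u)}2\quad\text{and}\quad w_i(u)<2 .
\end{equation}
Indeed, the middle term is at most $\beta_i(1-w_i(u)/2)$, and it is positive when $w_i(u)>0$.

Fix $\Psi_0$ with $k-3/2<\Psi_0<N-r/2$. Let $P$ be the set of feasible measures $x$ with $|x|\le N$ and $\Psi(x)\ge\Psi_0$, and put $h(v)=\max_{x\in P}x(v)$. Finally, define
\[
\sigma_1=\rho_{L,2L}(h)\,\nu,\qquad \sigma=\sigma_1+\big(1-\rho_{k/8,k/4}(|\sigma_1|)\big)\nu .
\]
Then $\sigma\le2\nu$ and $|\sigma|\ge k/8$.

All these objects depend continuously on $p$. For $K_i$, note that its measure tends to zero as the coefficient of the selected part does. The function $h$ is upper semicontinuous by compactness. For lower semicontinuity, observe that for a fixed small $\delta>0$ the measure $(1-\delta)\mu$ satisfies the inequalities $\ip{w_i}x\le1$ and $\Psi(x)\ge\Psi_0$ strictly. Moving a point of $P$ slightly toward it gives a point that stays in $P$ under small changes of $p$.

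By Brouwer's theorem there is $p$ with $p=\sigma/|\sigma|$. We fix this $p$ from now on, and put $H=\{v:h(v)\ge2L\}$. Then
\begin{equation}\label{eq:p}
p\le\frac{16}k\,\nu,\qquad\text{and either}\quad h>L\text{ on }\supp p\quad\text{or}\quad\nu(H)<\frac k4 .
\end{equation}

Say that a multiset $s$ \emph{escapes} if no part $U$ with $p(U)<2/3$ contains it, and that $s$ \emph{splits} color $i$ if it meets two parts of $\pp_i$.

\begin{claim}\label{clm:goal}
Suppose that $s$ escapes, and that $s$ is completable after $w_i$ is replaced by $0$ for some colors $i$ that $s$ splits. Then there is an uncovered multiset of size $k$.
\end{claim}

\begin{proof}
Let $y$ complete $s$, and suppose that $y$ lies in $U\in\pp_i$. Then $s$ does not split $i$, and $p(U)\ge2/3$. So $w_i=\omega_U$ and $f_{\omega_U}(y)\le1$.
\end{proof}

\subsection{Random seeds}
Let $s$ be a nonempty multiset of atoms of a measure $x$, and let $a_i$ be the largest value of $w_i$ on $s$. We call $s$ \emph{$\e$-sparse} for $x$ if for every $i$,
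\begin{enumerate}
\item[(S1)] $\ip{w_i}s-a_i\le\e(1-a_i/2)$, and
\item[(S2)] $a_i<2$, and some measure $K_i\le x$ has $|K_i|\le1/2$ and $\ip{w_i}{x-K_i}\le1-a_i/2$.
\end{enumerate}
Choose $u_1,\dots,u_t$ independently according to $p$. Call an index $j$ \emph{$\e$-bad} if for some $i$, the samples $u_l$ with $l\ne j$ and $w_i(u_l)\le w_i(u_j)$ have total $w_i$-weight more than $\e(1-w_i(u_j)/2)$. The samples whose indices are not bad, if there are any, satisfy (S1) by definition and (S2) for $x=\mu'$ by \eqref{eq:K}.

\begin{claim}\label{clm:bad}
If $32t/k\le\e\le1$, then each index is $\e$-bad with probability at most $1280t/(\e^2k)$.
\end{claim}

\begin{proof}
Condition on $u_j=u$, fix $i$, and put $a=w_i(u)$ and $\lambda=16t/k\le\e/2$. Let $X$ be the total weight in question. By \eqref{eq:K} and \eqref{eq:p}, $\mathbb EX\le\lambda(1-a/2)$, and hence $\operatorname{Var}X\le a\lambda$. If $a\le1$, the threshold exceeds the mean by at least $\e/4$, and Chebyshev's inequality bounds the probability of exceeding it by $16a\lambda/\e^2$. If $a>1$, Markov's inequality gives $\lambda/\e\le16a\lambda/\e^2$. Now sum over $i$, using $W(u)\le5$.
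\end{proof}

\subsection{Extending a sparse seed}
The next lemma concerns arbitrary weight functions $w_1,\dots,w_r$.

\begin{lemma}[Extension lemma]\label{ext}
Let $k$ be sufficiently large, $k^{-1/10}\le\e\le1/32$ and $0<\theta\le\e k^{-1/40}$. Let $x$ be feasible with $\sum_iw_i\le5$ on $\supp x$, and let $s$ be $\e$-sparse for $x$ with $|s|\le k$. Let $Z\subseteq V$ and $D\ge1$ be such that every feasible $x'$ with $|x'|=|x|$ and $\Psi(x')=\Psi(x)$ has $x'(v)\le D$ for all $v\notin Z$. Put
\[
\Gamma=\sum_i\Big(\frac12\ip{w_i}x-x(\{w_i>\theta\})\Big)^+ .
\]
Then $s$ is completable, provided that
\begin{equation}\label{eq:ext}
\Psi(x)+\frac\Gamma{20}+\frac{(\Psi(x)-x(Z))^+}{20D}\ge(1+8\e)k+\frac{7|s|}{\e\theta}.
\end{equation}
\end{lemma}

The choice $Z=V$, $D=1$ is always allowed.

\begin{proof}
We first set aside a part of $x$ to make room for $s$, then round the rest, and finally thin the result.

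\smallskip
\noindent\emph{Step 1: making room.}
Call color $i$ \emph{hit} if $a_i>\e$. The number $q$ of hit colors is at most $5|s|/\e$. Put $d_i=1-a_i/2$ if $i$ is hit and $d_i=1$ otherwise. By (S1), $\ip{w_i}s\le2\e$ when $i$ is not hit.

We define measures $E_i\le x$. If $i$ is hit, let $E_i$ agree with $x$ on $\{w_i>\theta d_i\}$ and with $K_i$ elsewhere. By (S2), $|E_i|\le1/2+1/\theta$. If $i$ is not hit, let $E_i$ be the restriction of $x$ to $\{w_i>\theta\}$, scaled down if necessary so that $\ip{w_i}{E_i}\le\ip{w_i}s$, with equality whenever we scale. Then $|E_i|\le\ip{w_i}s/\theta$. Let $E=\max_iE_i$. We have
\begin{equation}\label{eq:loss}
\Lambda:=|E|+\frac q2+2\le\frac{5|s|}\theta+\frac{5|s|}\e\Big(1+\frac1\theta\Big)+2\le\frac{6|s|}{\e\theta}.
\end{equation}

\smallskip
\noindent\emph{Step 2: rounding.}
Let $J$ be the set of colors whose term in $\Gamma$ is positive, and define the linear functional
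\[
\Gamma(x')=\sum_{i\in J}\Big(\frac12\ip{w_i}{x'}-x'(\{w_i>\theta\})\Big).
\]
Consider the measures $z$ on $\supp(x-E)$ such that
\begin{itemize}
\item $z+E$ is feasible, and $\ip{w_i}z\le d_i$ for every hit $i$;
\item $z+E$ and $x$ have the same total measure, the same measure of $Z$, and the same values of $\Psi$ and $\Gamma(\cdot)$.
\end{itemize}
They form a bounded polytope, which contains $x-E$ by (S2). Let $z$ be a vertex of it, with $n$ atoms of which $b$ are large. Put $\alpha_i=\ip{w_i}{z+E}$ and $\kappa_i=z(\{w_i>\theta\})$. Then
\begin{equation}\label{eq:n}
n\le|\{i:\alpha_i=1\}|+q+4,\qquad|z|-\frac12\sum_i\alpha_i=\Psi(x)-|E| .
\end{equation}
The atoms of $z$ outside $Z$ have measure at most $D$, so $|z|\le x(Z)+bD+n/2$. With \eqref{eq:n} this gives
\begin{equation}\label{eq:b}
b\ge\frac{(\Psi(x)-x(Z))^+}D-\Lambda .
\end{equation}

Apply Lemma~\ref{round} to $z$, letting $I$ consist of the hit colors and the colors with $\alpha_i>2/5$. Let $y$ be the resulting multiset. Charge color $i$ with $2/5+\gamma_i$ if $\alpha_i=1$, with $\gamma_i$ if $2/5<\alpha_i<1$, and with $0$ otherwise. In each case the charge is at most $\alpha_i/2$, and also at most $\alpha_i/2-(\alpha_i/2-\kappa_i)/20$. We use the second bound for $i\in J$, noting that $\sum_{i\in J}(\alpha_i/2-\kappa_i)\ge\Gamma(z+E)=\Gamma$. By \eqref{eq:n}, the quantity $2n/5+\sum_{i\in I}\gamma_i$ exceeds the total charge by at most $q/2+2$. Hence, using \eqref{eq:b}, \eqref{eq:loss} and \eqref{eq:ext},
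\[
|y|\ge\Psi(x)+\frac\Gamma{20}+\frac b{20}-\Lambda\ge(1+8\e)k .
\]

We claim that every color $i$ is of one of two kinds:
\begin{itemize}
\item \emph{safe}: $f_{w_i}(y)\le1-\ip{w_i}s$;
\item \emph{light}: $w_i\le\theta d_i$ on $\supp y$, and $\ip{w_i}y\le(1+\theta)d_i$.
\end{itemize}
For $i\in I$ we have $\ip{w_i}y\le\ip{w_i}z+\max_{\supp y}w_i$, and for $i\notin I$ we have $\ip{w_i}y\le\frac52\ip{w_i}z\le1-\ip{w_i}E$. So hit colors are light, and so is every other color with $w_i\le\theta$ on $\supp y$. Suppose that $i$ is not hit and $y$ has an element of weight more than $\theta$. Then $E_i$ was scaled, so $\ip{w_i}E\ge\ip{w_i}s$. Alternative (b) of Lemma~\ref{round} fails, so $f_{w_i}(y)\le1-\ip{w_i}E$ whether or not $i\in I$. Thus $i$ is safe.

\smallskip
\noindent\emph{Step 3: thinning.}
Both kinds are inherited by submultisets, so assume that $|y|=\lceil(1+8\e)k\rceil$. Delete each element independently with probability $4\e$, and let $y'$ be what remains. As $\mathbb E|y'|\ge(1+3\e)k$, Chebyshev's inequality gives $|y'|\ge k$ with probability $1-o(1)$.

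At most $q+20k\le k^2$ light colors have $\ip{w_i}y>(1-2\e)d_i$, because $\sum_i\ip{w_i}y\le10k$. For each of them the deleted weight is a sum of independent terms in $[0,\theta d_i]$ with mean at least $\frac{15}4\e d_i$. By Chernoff's bound it is less than $3\e d_i$ with probability at most $\exp(-\e/20\theta)=o(k^{-2})$. So we can fix $y'$ with $|y'|\ge k$ and $\ip{w_i}{y'}\le(1-2\e)d_i$ for all light colors.

Now $f_{w_i}(s+y')\le1$ for every $i$. For safe colors this is Fact~\ref{fact}(i). For light colors that are not hit, it follows from $\ip{w_i}s\le2\e$. For hit colors, Fact~\ref{fact}(ii) and (S1) give
\[
f_{w_i}(s+y')\le\frac{a_i}2+\e d_i+(1-2\e)d_i\le1 .
\]
Adding any $k-|s|$ elements of $y'$ to $s$ completes it.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{many}}
For $u\in V$, let $A(u)$ be the set of parts $U\ni u$ with $p(U)<2/3$. It contains at most one part of each color. A multiset containing $u$ escapes if and only if it lies in no member of $A(u)$. We find a seed as in Claim~\ref{clm:goal}, sampling $u_1,\dots,u_t$ from $p$.

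\smallskip
\noindent\textbf{Case 1.} $\mathbb P(|A(u_1)|\le k^2)\ge1/2$.
\smallskip

Take $t=L$. Given that $|A(u_1)|\le k^2$, the sample fails to escape with probability at most $k^2(2/3)^{L-1}=o(1)$. By Claim~\ref{clm:bad}, the expected number of $k^{-1/10}$-bad indices is $O(k^{-7/10})$. So there is a multiset $s$ of $L$ atoms of $p$ that escapes and is $k^{-1/10}$-sparse for $\mu'$. We show that it is completable, following the alternatives in \eqref{eq:p}.

Suppose first that $h>L$ on $\supp p$. For each element $u_j$ of $s$ choose $x_j\in P$ with $x_j(u_j)\ge L$. The average of $x_1,\dots,x_L$ lies in $P$ and is at least $s$, so Lemma~\ref{comp} applies.

Suppose next that $\mu'(H)\le k/2$. Use Lemma~\ref{ext} with $x=\mu'$, $Z=H$, $D=2L$, $\e=k^{-1/10}$ and $\theta=k^{-1/5}$. These $Z$ and $D$ are allowed because the measures $x'$ in that lemma lie in $P$, by \eqref{eq:psi}. The left side of \eqref{eq:ext} is at least $k+\Omega(k^{19/20})$, and the right side is $k+O(k^{9/10})$.

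In the remaining case $\nu(H)<k/4$ and $\mu'(H)>k/2$, so $\sum_iK_i(H)>k/4$. Put $\theta=k^{-1/20}$ and $\e=k^{-1/40}$. Every $v\in H$ has $w_i(v)\le1/2L\le\theta$ for all $i$, since $x(v)\ge2L$ for some feasible $x$. Thus if $K_i(H)>0$, then $K_i$ contains all of $\mu'$ on $\{w_i>\theta\}$, and
\[
\frac{\beta_i}2-\mu'(\{w_i>\theta\})\ge K_i(H).
\]
Use Lemma~\ref{ext} with $x=\mu'$ and $Z=V$. We have $\Gamma>k/4$, so the left side of \eqref{eq:ext} is at least $k+k/80-3/2$, while the right side is $k+o(k)$.

\smallskip
\noindent\textbf{Case 2.} $\mathbb P(|A(u_1)|>k^2)>1/2$.
\smallskip

Take $t=\lfloor10^{-10}k\rfloor$ and $\e=1/32$. Given $u_1$, the vertex $u_2$ lies outside at least a third of the members of $A(u_1)$ in expectation, and hence outside at least a sixth of them with probability at least $1/5$. So with probability at least $1/10$, the pair $\{u_1,u_2\}$ splits at least $k^2/6$ colors.

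By Claim~\ref{clm:bad}, each index is $\e$-bad with probability at most $10^{-3}$. So with probability at least $1-0.012$, the indices $1$ and $2$ are not bad and at most $t/10$ indices are bad. By Hoeffding's inequality, the probability that some member of $A(u_1)$ contains at least $0.9t$ of the samples is at most $re^{-t/10}=o(1)$. This is the only place where the bound on $r$ is used.

Hence for some outcome, the samples with indices that are not bad form an $\e$-sparse multiset $s$ that escapes and splits at least $k^2/6$ colors. Replace $w_i$ by $0$ for these colors, keeping $\mu'$ unchanged. The seed remains $\e$-sparse. By \eqref{eq:psi}, the new value of $\Psi(\mu')$ is at least
\[
\sum_{i\text{ split}}\Big(\frac{1-\beta_i}4+\frac{\beta_i}2\Big)\ge\frac{k^2}{24}.
\]
Use Lemma~\ref{ext} with $x=\mu'$, $Z=V$ and $\theta=k^{-1/5}$. The right side of \eqref{eq:ext} is $O(k^{6/5})$, so $s$ is completable.

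\smallskip
In both cases Claim~\ref{clm:goal} gives an uncovered multiset of size $k$. \qed

\section{Concluding Remarks}\label{sec:end}

Theorem~\ref{tiling} holds for all $r$, but Theorem~\ref{main} cannot. Using a theorem of Haight \cite{Ha}, Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHL} showed that there is a finite digraph $F$ with no directed cycle of length at most $k$, in which every set of at most $k$ vertices has a common in-neighbor. Let $F$ have $q$ vertices and let $r=qj$. Take disjoint sets $A_{v,h}$ and $B_h$ of size $\lceil m/2\rceil-1$, for $v\in V(F)$ and $h\in[j]$. For an edge $e$, let $T$ be the set of those $v$ for which $e$ meets some $A_{v,h}$. If $e$ meets some $B_h$, give it color $(v,h)$, where $v$ is a common in-neighbor of $T$. Otherwise choose $v\in T$ with no out-neighbor in $T$, and give $e$ a color $(v,h)$ such that $e$ meets $A_{v,h}$. In color $(v,h)$, edges of the first kind are disjoint from edges of the second kind. A loose cycle in this color therefore has all its edges meeting $B_h$, or all meeting $A_{v,h}$, and has fewer than $m$ edges. The number of vertices is $(r+j)m/2-O(1)$, which exceeds $N_0m$ by a linear amount once $j>2k-3$.

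We have not determined the largest $r$ for which $R(C_m^k;r)=(N_0+o(1))m$. We made no attempt to optimize $c$, and for small $k$ the effective range of Theorem~\ref{main} is $r\le2k-1$. The first case that we leave open is $k=3$, $r=6$.

The path lemma of \cite{HZ} applies to $\ell$-cycles for all $\ell<k/2$. For $\ell\ge2$, however, the relevant components partition the $\ell$-sets rather than the vertices, and our selection of parts does not apply directly. It would also be interesting to know whether a stability analysis, like the extremal case in \cite{HZ}, gives the exact value of $R(C_m^k;r)$ for large $m$ in the range of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{AFL}
N.~Alon, P.~Frankl, and L.~Lov\'asz.
\newblock The chromatic number of Kneser hypergraphs.
\newblock {\em Trans. Amer. Math. Soc.}, 298:359--370, 1986.

\bibitem{AHL}
Y.~Anbalagan, H.~Huang, S.~Lovett, S.~Norin, A.~Vetta, and H.~Wu.
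\newblock Large supports are required for well-supported Nash equilibria.
\newblock In {\em APPROX/RANDOM 2015}. arXiv:1504.03602.

\bibitem{BF}
J.~Beck and T.~Fiala.
\newblock ``Integer-making'' theorems.
\newblock {\em Discrete Appl. Math.}, 3:1--8, 1981.

\bibitem{Ch}
F.~R.~K. Chung.
\newblock Regularity lemmas for hypergraphs and quasi-randomness.
\newblock {\em Random Structures Algorithms}, 2:241--252, 1991.

\bibitem{DR}
A.~Dudek and A.~Ruci\'nski.
\newblock Monochromatic loose paths in multicolored $k$-uniform cliques.
\newblock {\em Discrete Math. Theor. Comput. Sci.}, 21(4):\#7, 2019.

\bibitem{FL}
A.~Figaj and T.~\L uczak.
\newblock The Ramsey number for a triple of long even cycles.
\newblock {\em J. Combin. Theory Ser. B}, 97:584--596, 2007.

\bibitem{GG}
L.~Gerencs\'er and A.~Gy\'arf\'as.
\newblock On Ramsey-type problems.
\newblock {\em Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 10:167--170, 1967.

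\bibitem{GR}
A.~Gy\'arf\'as and G.~Raeisi.
\newblock The Ramsey number of loose triangles and quadrangles in hypergraphs.
\newblock {\em Electron. J. Combin.}, 19(2):\#P30, 2012.

\bibitem{GRSS}
A.~Gy\'arf\'as, M.~Ruszink\'o, G.~N. S\'ark\"ozy, and E.~Szemer\'edi.
\newblock Three-color Ramsey numbers for paths.
\newblock {\em Combinatorica}, 27:35--69, 2007.

\bibitem{GSS}
A.~Gy\'arf\'as, G.~N. S\'ark\"ozy, and E.~Szemer\'edi.
\newblock The Ramsey number of diamond-matchings and loose cycles in hypergraphs.
\newblock {\em Electron. J. Combin.}, 15:\#R126, 2008.

\bibitem{Ha}
J.~Haight.
\newblock Difference covers which have small $k$-sums for any $k$.
\newblock {\em Mathematika}, 20:109--118, 1973.

\bibitem{HZ}
J.~Han and Y.~Zhao.
\newblock Minimum codegree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs.
\newblock {\em J. Combin. Theory Ser. A}, 132:194--223, 2015. arXiv:1406.2225.

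\bibitem{HLP}
P.~Haxell, T.~\L uczak, Y.~Peng, V.~R\"odl, A.~Ruci\'nski, M.~Simonovits, and J.~Skokan.
\newblock The Ramsey number for hypergraph cycles I.
\newblock {\em J. Combin. Theory Ser. A}, 113:67--83, 2006.

\bibitem{Ho}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{KM}
P.~Keevash and P.~Michaeli.
\newblock A very robust Ramsey theorem for hypergraph matchings.
\newblock arXiv:2611.25893, 2026.

\bibitem{KS}
C.~Knierim and P.~Su.
\newblock Improved bounds on the multicolor Ramsey numbers of paths and even cycles.
\newblock {\em Electron. J. Combin.}, 26(1):\#P1.26, 2019.

\bibitem{LTWY}
H.~Liu, M.~Turevskii, L.~Wang, and Z.~Yan.
\newblock Structural reductions for monochromatic matchings and Ramsey tilings.
\newblock arXiv:2606.24863, 2026.

\bibitem{Lu}
T.~\L uczak.
\newblock $R(C_n,C_n,C_n)\le(4+o(1))n$.
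\newblock {\em J. Combin. Theory Ser. B}, 75:174--187, 1999.

\bibitem{LPR}
T.~\L uczak, J.~Polcyn, and A.~Ruci\'nski.
\newblock On multicolor Ramsey numbers for loose $k$-paths of length three.
\newblock {\em European J. Combin.}, 71:43--50, 2018.

\bibitem{OS1}
G.~R. Omidi and M.~Shahsiah.
\newblock Ramsey numbers of 3-uniform loose paths and loose cycles.
\newblock {\em J. Combin. Theory Ser. A}, 121:64--73, 2014.

\bibitem{OS2}
G.~R. Omidi and M.~Shahsiah.
\newblock Diagonal Ramsey numbers of loose cycles in uniform hypergraphs.
\newblock {\em SIAM J. Discrete Math.}, 31:1634--1669, 2017.

\bibitem{SYXL}
Y.~Sun, Y.~Yang, F.~Xu, and B.~Li.
\newblock New lower bounds on the multicolor Ramsey numbers $R_r(C_{2m})$.
\newblock {\em Graphs Combin.}, 22:283--288, 2006.

\end{thebibliography}

\end{document}
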